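\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dr}{D_{\mathrm{race}}}
\newcommand{\Df}{D_{\mathrm{flow}}}

\title{The Dependence Depth of Union-Find in Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many sequential algorithms have polylogarithmic dependence depth when their input is shuffled. Blelloch asked whether Union-Find is one of them. For a graph with $n$ vertices and $m$ edges, Fedorov, Hashemi, Nadiradze and Alistarh obtained a bound of $\tilde O(m^{2/3})$, counting data races as dependences. We answer the question for both natural notions of dependence, and the two answers differ. Chains of \emph{data races} have length $O(\log^2 m)$ on every graph, with high probability. The \emph{iteration dependence depth}, which also counts an operation reading a link made by an earlier one, can be polynomial: there are sparse graphs on which it is $\tilde\Omega(m^{1/4})$ for every standard linking strategy. We complement this with an upper bound of $\tilde O(n^{1/3})$ for all graphs. We also show that the deterministic-reservations spanning forest algorithm with linking by index can take polynomially many rounds on a shuffled planar graph. The lower bounds use sharp percolation thresholds to make a random order imitate an adversarial one.
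\end{abstract}

\section{Introduction}

A sequential loop can be parallelized by starting each iteration as soon as the iterations it depends on have finished. The number of rounds is then the length of the longest chain of dependences. For many classical algorithms this length is polylogarithmic once the input is in random order. Examples include greedy maximal independent set~\cite{BFS,FN}, the Knuth shuffle, list and tree contraction~\cite{SGBFG}, and incremental sorting and Delaunay triangulation~\cite{BGSS}.

Union-Find~\cite{Tarjan} has been missing from this list. Here the iterations are the edges of a graph. Each edge follows parent pointers from its endpoints to their roots, and links one root to the other if they differ. Blelloch~\cite{Blelloch} posed the dependence depth of this algorithm as an open problem, conjecturing that it too is highly parallel. Fedorov, Hashemi, Nadiradze and Alistarh~\cite{FHNA} gave the first analysis. They showed that two random edges rarely try to link the same root, and derived an expected depth of $O(m^{2/3}\log^{1/3}m\,\log^{1/3}n)$. They also proved that algorithms which process conflict-free prefixes need $\Omega(\sqrt{m/\log m})$ rounds on a cycle. That bound restricts the scheduler and not the dependences, so it left open whether the depth is polylogarithmic.

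There are two ways to make the question precise. Fedorov et al.\ count a dependence when two edges \emph{race} to link the same root. The general framework of~\cite{SGBFG,BGSS} asks that every iteration do the same computation as in the sequential run. An edge must then also wait for the links that it \emph{reads}.

\paragraph{Contribution}
We show that the conjecture holds in the first sense and fails in the second. Let $\Dr$ be the length of the longest chain of races, $\Df$ that of the longest chain of read-after-write dependences, and $D$ that of the longest chain of conflicts of any kind on the links. Section~\ref{sec:prelim} gives the definitions, from which $\Dr\le\Df\le D$. The \emph{standard strategies} are linking by size, linking by random priorities, and linking by rank with ties broken by random priorities. We write $h$ for the height of the uncompressed forest. For the standard strategies, $h=O(\log m)$ with high probability (w.h.p.).

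\begin{theorem}\label{thm:race}
For every graph in random edge order and every standard strategy, $\Dr=O(\log^2 m)$ w.h.p. For the two randomized strategies this holds for every fixed edge order.
\end{theorem}

\begin{theorem}\label{thm:lower}
There are arbitrarily large simple graphs on which, in random edge order and w.h.p., every linking strategy has
\[
\Df=\Omega\!\left(\frac{m^{1/4}}{h\sqrt{\log m}}\right).
\]
For the standard strategies this is $\Omega(m^{1/4}/\log^{3/2}m)$. There are also simple series-parallel graphs on which the standard strategies have $\Df=\Omega(m^{0.18})$ w.h.p.
\end{theorem}

The bound applies to every iteration dependence graph in the sense of~\cite{BGSS}, with or without path compaction. The depth is nevertheless always well below the square-root barrier for prefix algorithms.

\begin{theorem}\label{thm:upper}
For every graph in random edge order and every linking strategy, w.h.p.
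\[
D=O\bigl(n^{1/3}\log^{4/3}m+h\log m\bigr).
\]
For the standard strategies, $D=O(n^{1/3}\log^{4/3}m)$ w.h.p.
\end{theorem}

Finally, the obstruction affects an algorithm used in practice, even though that algorithm does not try to reproduce the sequential run.

\begin{theorem}\label{thm:reserve}
There are arbitrarily large simple planar graphs, with a fixed numbering of the vertices, on which the deterministic-reservations spanning forest algorithm of~\cite{BFGS} takes $\Omega(m^{0.18})$ rounds w.h.p. Here the edge order is random, linking is by index, and all remaining edges take part in every round.
\end{theorem}

Our starting point is that a dependence chain consists of a few pieces, each of which is the list of \emph{records} (left-to-right maxima) on a path of the random minimum spanning forest. A path with independent, identically distributed weights has logarithmically many records. In a spanning forest, however, the edges outside the forest constrain the weights. A network with a sharp connectivity threshold acts as a timer, and timers placed in series produce polynomially many records. This gives the lower bounds.

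For the upper bound we show, roughly, that records following each other within relative time $\delta$ must absorb $1/\delta^2$ new vertices each. For races we use a different argument. We condition on the spanning forest, and show that each further race has probability at most $1/2$ unless a component size or the time doubles.

\paragraph{Related Work}
The closest work is~\cite{FHNA}. Our proofs do not use its potential function. Our lower bounds concern the dependences of the sequential algorithm, and other computations can avoid them. Bor\r{u}vka's algorithm finds the set of successful unions in $O(\log n)$ rounds, and the hierarchy of merges can then be computed in polylogarithmic depth~\cite{DDGG}. Batched~\cite{STTW} and concurrent~\cite{JT} Union-Find algorithms do not follow the sequential execution.

Sharpening a threshold by series and parallel composition is due to Moore and Shannon~\cite{MS}, and we use Valiant's version~\cite{Valiant}. Lemma~\ref{lem:deriv} is an instance of the decision-tree inequality of O'Donnell and Servedio~\cite{OS}, applied to the magnetization of percolation~\cite{AB}. Arguments of this type were developed for percolation by Dewan and Muirhead~\cite{DM} and Hutchcroft~\cite{Hutchcroft}, and we include a proof of the form we need. Records on spanning tree paths are closely related to the outlets of invasion percolation~\cite{DSV}.

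\section{Notation and Preliminaries}\label{sec:prelim}

The input $G=(V,E)$ is a multigraph without loops or isolated vertices, so $n\le 2m$. Logarithms are binary, and $\tilde O,\tilde\Omega$ hide powers of $\log m$. A statement holds w.h.p.\ if its failure probability can be made at most $m^{-c}$ for any fixed $c$. Constants, and the graphs in the lower bounds, may depend on $c$.

A linking strategy decides which of two roots becomes the parent. Each standard strategy orders the current components and links the lower one to the higher one. Ties in size may be broken arbitrarily. Random priorities are a uniformly random ordering of $V$, independent of the edge order.

Linking by size or by rank gives $h\le\log n$. For random priorities (see also~\cite{GKLT}), let $A_1,A_2,\dots$ be the sets merged in turn into the component of a vertex $x$. The depth of $x$ counts the sets whose top priority exceeds all priorities already in that component. These events are independent, with probabilities $|A_i|/(1+|A_1|+\dots+|A_i|)$ that sum to at most $\ln n$. A Chernoff bound gives $h=O(\log m)$ w.h.p.

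\subsection{The Random Process}

We give each edge an independent \emph{time} $t(e)$ and process the edges by increasing time. Any continuous distribution gives a uniformly random order. Unless stated otherwise, we use the exponential distribution with mean $1$. A union bound shows that w.h.p.
\begin{equation}\label{eq:range}
m^{-c-2}<t(e)\le (c+2)\ln m\qquad\text{for all }e\in E.
\end{equation}

For a graph $H$, let $H_a$ be the subgraph of edges with time at most $a$. The edges whose unions succeed are the \emph{tree edges}. They form the minimum spanning forest $F$, and $F_a$ has the same components as $G_a$ for every $a$.

A tree edge $e$ merges two components. The \emph{loser} $L(e)$ is the one whose root is linked, and the \emph{winner} $W(e)$ is the other. For any edge $e$, let $M(e)$ be the component containing it immediately after it is processed. A \emph{record} of an oriented path is an edge that is later than all edges preceding it on the path.

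\subsection{Definition of Dependences}

\begin{definition}
Let $t(e)<t(f)$. The pair $e\to f$ is
\begin{itemize}
\item a \emph{flow arc} if $e\in F$ and $f$ has an endpoint in $L(e)$;
\item an \emph{anti arc} if $f\in F$ and the root linked by $f$ is one of the roots found by $e$;
\item a \emph{race arc} if it is a flow arc and, just before $e$ is processed, the other endpoint of $f$ lies in a component that the strategy places above $L(e)$.
\end{itemize}
The depths $\Dr$, $\Df$ and $D$ are the largest numbers of graph edges in a chain of race arcs, of flow arcs, and of flow and anti arcs, respectively.
\end{definition}

A race arc says that $f$ would try to link the same root as $e$ if it ran at the same moment. This is the collision of~\cite{FHNA}, taken when the earlier edge executes. Some restriction on the moment is necessary. On a star with random tie-breaking, half of the edges collide pairwise before the first step, in expectation.

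A flow arc says that $f$ reads the link written by $e$. An anti arc says that $f$ overwrites a pointer read by $e$. Without compaction, these are all the conflicts on parent pointers. As in~\cite{FHNA}, we do not count accesses to size or rank counters, and we do not count compaction writes. Linking by random priorities has no counters, so for that strategy the flow and anti arcs form an iteration dependence graph in the sense of~\cite{BGSS}.

Conversely, every schedule in which each edge finds the same roots as in the sequential run must respect all flow arcs, even with compaction. Indeed, the only link from inside $L(e)$ to outside it is written by $e$. Compaction can write a pointer leaving $L(e)$ only after reading one. So until $e$ has run, a search from $L(e)$ ends inside $L(e)$, which is not where the sequential search of $f$ ends.

\subsection{Chains and Records}

Call $e\to f$ \emph{outward} if it is a flow arc, $f\in F$, and the endpoint of $f$ in $L(e)$ belongs to $W(f)$.

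\begin{lemma}\label{lem:chain}
Let $e_1\to\dots\to e_k$ be a chain of flow and anti arcs.
\begin{enumerate}
\item[(a)] Every arc $e\to f$ has $M(e)\subseteq M(f)$. If it is outward, then $M(e)\subseteq W(f)$. If $f\in F$ and it is not outward, then $M(e)\subseteq L(f)$.
\item[(b)] At most $2h+1$ arcs of the chain are not outward.
\item[(c)] The sets $L(f)$, over the heads $f$ of the outward arcs of the chain, are pairwise disjoint.
\item[(d)] If $e_1\in F$ and all arcs are outward, then some oriented path in $F$ starts with $e_1$, ends with $e_k$, and has exactly $e_1,\dots,e_k$ as its records. It crosses each $e_i$ into $L(e_i)$, and all its vertices but the first lie in $\bigcup_i L(e_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Just before $f$, the set $M(e)$ lies within one component. For a flow arc, that component contains the endpoint of $f$ in $L(e)$. For an anti arc, it contains the root linked by $f$, so it is $L(f)$. This proves (a).

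By (a), each non-outward arc into a tree edge increases the depth of every vertex of $M(e_1)$. There are at most $h$ such arcs. Every arc leaving a non-tree edge is an anti arc, and so is of this kind. The chain therefore has at most $h+1$ non-tree edges, which proves (b).

If $f$ is the head of an outward arc, then $L(f)$ is disjoint from $W(f)$, which contains $M(e)$ for all earlier edges $e$ of the chain. This proves (c).

In (d), the sets $W(e_1),L(e_1),\dots,L(e_k)$ are disjoint for the same reason, and $e_{i+1}$ joins $L(e_i)$ to $L(e_{i+1})$. The endpoints of $e_i$ and $e_{i+1}$ in $L(e_i)$ are joined inside $L(e_i)$ by tree edges earlier than $e_i$. Concatenating these paths with the edges $e_i$ gives the required path.
\end{proof}

\begin{lemma}\label{lem:records}
If a path in $F$ has $k$ records, then $\Df\ge k/(h+1)$.
\end{lemma}

\begin{proof}
Let the path start at $y$ and have records $e_1,\dots,e_k$. Just before $e_i$ is processed, its near endpoint is connected to $y$, and its far endpoint is connected to the near endpoint of $e_{i+1}$. If the far side loses, then $e_i\to e_{i+1}$ is a flow arc. Otherwise the depth of $y$ increases, which happens at most $h$ times. So the records split into at most $h+1$ chains of flow arcs.
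\end{proof}

\section{Race Analysis}

This section proves Theorem~\ref{thm:race}. Every edge of a race chain except possibly the last is a tree edge. We discard the last edge and consider only chains of tree edges.

\subsection{Linking by Size}

We begin with an elementary consequence of the cycle rule for minimum spanning forests.

\begin{lemma}\label{lem:indep}
Condition on $F$ and on the times of the non-tree edges. Then the times of the tree edges are independent, and for every $e\in F$ and $T>0$,
\[
\Pr[T<t(e)\le 2T]\le\Pr[t(e)\le T].
\]
\end{lemma}

\begin{proof}
A spanning forest is the minimum one exactly when each non-tree edge is later than every tree edge on the path between its endpoints. Given the non-tree times, this says that $t(e)<b_e$ for each $e\in F$. Here $b_e$ is the earliest time of a non-tree edge whose path contains $e$, or $\infty$ if there is none. We are thus conditioning independent variables on a product set. They remain independent, and each has a non-increasing density on $(0,\infty)$.
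\end{proof}

Keep this conditioning, and fix an integer $s\ge1$ and an oriented path $P$ in $F$. Let $P$ have vertices $x_0,\dots,x_r$ and edges $g_i=x_{i-1}x_i$. Let its records be at positions $1=i_1<i_2<\cdots$, with times $T_1<T_2<\cdots$. Let $B_j$ be the event that all of the following hold:
\begin{itemize}
\item record $j+1$ exists, and $T_{j+1}\le 2T_j$;
\item just before $T_j$, the component of $x_{i_j}$ has size in $[s,2s)$;
\item just before $T_j$, the component of $x_{i_{j+1}}$ has size at least $s$.
\end{itemize}

\begin{lemma}\label{lem:half}
For every $k$, $\Pr[B_1\cap\dots\cap B_k]\le 2^{-k/2}$.
\end{lemma}

\begin{proof}
Condition also on the times of the tree edges outside $P$, and reveal the times on $P$ in path order. Suppose we have just revealed record $j$, at position $i=i_j$ and time $T=T_j$. The remaining times on $P$ are still independent, with unchanged distributions. We claim that $B_j$ now has probability at most $1/2$.

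For $l\ge i$, let $w_l$ be the size of the component of $x_l$ in the forest of tree edges that lie outside $P$ and are earlier than $T$. These numbers are already determined. Just before $T$, the edges of $P$ later than $T$ cut $x_i,\dots,x_r$ into segments. Each segment belongs to its own component, whose size is the total weight of the segment.

Let $q$ be the least index with $w_i+\dots+w_q\ge 2s$. If there is none, then $B_j$ is impossible. On $B_j$, the first segment weighs less than $2s$, so it ends before $x_q$. The first two segments together weigh at least $2s$, so the second reaches $x_q$. Hence exactly one of $g_{i+1},\dots,g_q$ is later than $T$. That edge is record $j+1$, so its time is at most $2T$.

Now condition on all of $g_{i+1},\dots,g_q$ having time at most $2T$. They are then later than $T$ independently, with probabilities $\pi_l\le1/2$ by Lemma~\ref{lem:indep}. The probability that an odd number of them are later than $T$ is
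\[
\frac12\Bigl(1-\prod_l(1-2\pi_l)\Bigr)\le\frac12 .
\]
This proves the claim.

The second segment ends no later than record $j+2$. So $B_j$ is determined once that record is revealed, or the path is exhausted. Applying the claim to $j=1,3,5,\dots$ in turn proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:race} for linking by size]
Take a union bound over the at most $n^2$ oriented paths of $F$ and the powers of two $s\le n$. By Lemma~\ref{lem:half}, there is $k_0=O(\log m)$ such that w.h.p.\ no pair $(P,s)$ satisfies $B_1,\dots,B_{k_0}$.

Consider a race arc $e\to f$ between tree edges. Let $C$ be the component of the other endpoint of $f$ just before $e$, so $|C|\ge|L(e)|$. If the arc is outward, then $L(f)\supseteq C$. Otherwise $L(f)\supseteq M(e)$, and $|L(f)|\ge2|L(e)|$. Thus $\lfloor\log|L(\cdot)|\rfloor$ never decreases along a race chain, and it increases at every non-outward arc.

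Cut the chain at the arcs where this quantity increases, and at those with $t(f)>2t(e)$. By~\eqref{eq:range} there are $O(\log m)$ cuts. Consider a piece with $k$ edges. Its arcs are outward, and its losers have sizes in $[s,2s)$ for one power of two $s$. By Lemma~\ref{lem:chain}(d), it is the list of records of a path, and this path satisfies $B_1,\dots,B_{k-1}$. Hence $k\le k_0$, and the chain has length $O(\log^2m)$.
\end{proof}

\subsection{Randomized Linking}

\begin{proof}[Proof of Theorem~\ref{thm:race} for the other two strategies]
Fix any edge order. We give each component a rank and a set of \emph{candidates}, both independent of the priorities. For linking by random priorities, every rank is $0$ and all vertices of the component are candidates. For linking by rank, we use the usual ranks. A singleton is its own candidate, a merge of equal ranks unites the candidate sets, and any other merge keeps the candidates of the higher rank.

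In both cases the root is the candidate of top priority, and components are ordered by rank and then by root priority. As a component grows its rank never decreases, and while its rank is unchanged it loses no candidates.

For fixed disjoint nonempty sets $A_1,\dots,A_k\subseteq V$, the probability that their top priorities are increasing is
\[
\prod_{i=1}^k\frac{|A_i|}{|A_1|+\dots+|A_i|}\le 2n\cdot2^{-k}.
\]
The inequality holds because a factor with $i\ge2$ exceeds $1/2$ only if the denominator more than doubles at step $i$.

For an oriented path in $F$, let $A_i$ be the candidate set of the component on the far side of record $i$, just before that record is processed. These sets are disjoint and are determined by the edge order. By a union bound, w.h.p.\ every path on which their top priorities are increasing has $O(\log m)$ records.

Now take a race arc $e\to f$ between tree edges, with $C$ as in the previous proof. Since $L(f)$ contains $C$ or $M(e)$, its rank is at least that of $L(e)$. Suppose the arc is outward and these ranks are equal. Then $C$ has the same rank too, so its root has higher priority than the root of $L(e)$. The root of $C$ is a candidate of $L(f)$, so the root of $L(f)$ also has higher priority.

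Cut a race chain at its non-outward arcs and wherever the rank of the loser increases. This makes at most $2h+1+\log n$ cuts. By Lemma~\ref{lem:chain}(d), each piece is the list of records of a path with increasing top priorities. So each piece has length $O(\log m)$.
\end{proof}

\section{Upper Bound on the Dependence Depth}

\paragraph{Overview}
We divide time into windows $(a,a(1+\delta)]$. Records within one window give a sequence of components of $G_a$, joined by edges that arrive in the window. Counting such sequences directly is wasteful, because a component may have many boundary edges that lead to dead ends. We instead weight each boundary edge by the probability that it leads to a large component, and show that the weighted count contracts.

Fix $a>0$ and $0<\lambda\le1/2$, and put $\theta=1-\lambda$. For a graph $H$ and a vertex $x$, let $K$ be the vertex set of the component of $x$ in $H_a$, and define
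\[
\mu_H(x)=1-\E\,\theta^{|K|}.
\]
Note that $\lambda\le\mu_H(x)\le1$. Let $\partial K$ be the set of edges of $H$ with exactly one endpoint in $K$, and let $z_e$ be the other endpoint of $e\in\partial K$.

\begin{lemma}\label{lem:deriv}
For every $H$ and $x$,
\[
a\cdot\E\Bigl[\theta^{|K|}\sum_{e\in\partial K}\mu_{H-K}(z_e)\Bigr]\le\frac{\mu_H(x)}{\sqrt\lambda}.
\]
\end{lemma}

\begin{proof}
Each edge is present in $H_a$ independently with probability $p=1-\exp(-a)$. Mark each vertex independently with probability $\lambda$. Then $\mu=\mu_H(x)$ is the probability of the event $A$ that $K$ contains a marked vertex.

By Russo's formula~\cite{Russo}, $d\mu/dp$ is the expected number of edges whose state decides $A$. Whether an edge decides $A$ is independent of its own state. So $(1-p)\,d\mu/dp$ is the expected number of absent edges whose addition would turn $A$ from false to true. Such an edge lies in $\partial K$, with $K$ unmarked and the component of $z_e$ marked. Given $K$, the edges of $H-K$ are unconditioned. Therefore
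\begin{equation}\label{eq:russo}
(1-p)\frac{d\mu}{dp}=\E\Bigl[\theta^{|K|}\sum_{e\in\partial K}\mu_{H-K}(z_e)\Bigr].
\end{equation}

We decide $A$ by exploring from $x$, inspecting the mark of each vertex when it is discovered. At each step we query a new edge from a discovered vertex to an undiscovered one. If the edge is present, its other endpoint is discovered. We stop at the first marked vertex, or when no such edge remains.

Let $Q$ be the number of queries and $N$ the number of discovered vertices. Each query discovers a vertex with probability $p$, so $p\,\E Q=\E N-1$. Each discovered vertex is marked with probability $\lambda$, and we see one mark on $A$ and none otherwise. So $\lambda\,\E N=\mu$.

Let $S$ be the sum of $\mathbf 1[e\text{ is present}]-p$ over the queried edges. Its terms are martingale differences, so
\[
\E S^2=p(1-p)\,\E Q\le(1-p)\mu/\lambda .
\]
Differentiating the probability of each outcome of the exploration gives $d\mu/dp=\E[\mathbf 1_AS]/(p(1-p))$. By Cauchy--Schwarz,
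\[
a(1-p)\frac{d\mu}{dp}\le\frac{a\sqrt{1-p}}{p}\cdot\frac{\mu}{\sqrt\lambda}
=\frac{a/2}{\sinh(a/2)}\cdot\frac{\mu}{\sqrt\lambda}\le\frac{\mu}{\sqrt\lambda}.
\]
Together with~\eqref{eq:russo}, this proves the lemma.
\end{proof}

Put $\delta=\sqrt\lambda/4$. A \emph{trail of length $j$} in $H$ is a sequence $K_0,g_1,K_1,\dots,g_j,K_j$. The $K_i$ are distinct components of $H_a$, and $g_i$ is an edge between $K_{i-1}$ and $K_i$ with time in $(a,a(1+\delta)]$. The \emph{volume} of the trail is $\sum_i|K_i|$.

\begin{lemma}\label{lem:trail}
For every $\xi>0$, with probability at least $1-\xi$, every trail in $G$ of length $j$ and volume $v$ satisfies
\[
j\le 2\lambda v+\log\frac{2n}{\lambda\xi}.
\]
\end{lemma}

\begin{proof}
Let $Z_j(H,x)$ be the sum of $\theta^{|K_0|+\dots+|K_{j-1}|}$ over the trails of length $j$ in $H$ with $x\in K_0$. We prove by induction on $j$, for all $H$ and $x$ simultaneously, that
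\[
\E Z_j(H,x)\le 4^{-j}\mu_H(x)/\lambda .
\]
For $j=0$, we have $Z_0=1\le\mu_H(x)/\lambda$.

For $j\ge1$, condition on $K_0=K$. Each edge of $\partial K$ is later than $a$, and falls in the window with probability $1-\exp(-a\delta)\le a\delta$. The times in $H-K$ are unconditioned and are independent of those in $\partial K$. The rest of the trail is a trail in $H-K$ starting from $z_{g_1}$. The induction hypothesis and Lemma~\ref{lem:deriv} give
\[
\E Z_j(H,x)\le\frac{a\delta\,4^{-(j-1)}}{\lambda}\,
\E\Bigl[\theta^{|K|}\sum_{e\in\partial K}\mu_{H-K}(z_e)\Bigr]
\le\frac{\delta}{\sqrt\lambda}\cdot\frac{4^{-(j-1)}\mu_H(x)}{\lambda},
\]
which completes the induction.

It follows that $\sum_x\sum_j2^jZ_j(G,x)$ has expectation at most $2n/\lambda$. By Markov's inequality, with probability at least $1-\xi$ every trail satisfies $2^j\theta^v\le2n/(\lambda\xi)$. Take logarithms and use $\log(1/\theta)\le2\lambda$.
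\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Set $\lambda=n^{-2/3}\log^{4/3}m$. If $\lambda>1/2$, then $n=O(n^{1/3}\log^{4/3}m)$. In that case we are done, since no two non-tree edges are consecutive in a chain and hence $D\le2n$. Assume $\lambda\le1/2$.

Cover the range in~\eqref{eq:range} by $w=O(\log m/\sqrt\lambda)$ consecutive windows of the form $(a,a(1+\delta)]$. Apply Lemma~\ref{lem:trail} to each with $\xi=m^{-c}/w$. Then w.h.p., in every window, every trail of volume $v$ has length at most $2\lambda v+O(\log m)$.

Take any chain. Delete its first edge and the heads of its non-outward arcs. By Lemma~\ref{lem:chain}(b), this deletes at most $2h+2$ edges. Split what remains at the deleted positions and wherever the window changes. We obtain at most $2h+2+w$ pieces. By Lemma~\ref{lem:chain}(c), the losers of all remaining edges are pairwise disjoint.

Consider a piece $f_1,\dots,f_k$ in the window $(a,a(1+\delta)]$. Take its path from Lemma~\ref{lem:chain}(d), and remove the first vertex. The resulting path lies in $\bigcup_iL(f_i)$, and all its edges have time at most $a(1+\delta)$. At least $k-1$ of them are later than $a$, namely $f_2,\dots,f_k$.

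Cut this path at all edges later than $a$. The subpaths lie in distinct components of $G_a$, because $F$ is a forest and $F_a$ spans each component of $G_a$. Each of these components is contained in some $L(f_i)$, because $L(f_i)$ is a component at a time after $a$. We have found a trail of length at least $k-1$ and volume at most $\sum_i|L(f_i)|$. Hence
\[
k\le2\lambda\sum_i|L(f_i)|+O(\log m).
\]
Summing over the pieces gives
\[
D\le2\lambda n+O\Bigl(h\log m+\frac{\log^2m}{\sqrt\lambda}\Bigr)
=O\bigl(n^{1/3}\log^{4/3}m+h\log m\bigr).
\]
If $h=O(\log m)$, then the term $h\log m$ is absorbed by $\log^2m/\sqrt\lambda$.
\end{proof}

\section{Lower Bounds}

A \emph{network} is a graph with two terminals. Its \emph{connection time} is the first time at which the terminals are connected. Connection times combine by maximum under series composition and by minimum under parallel composition.

Suppose networks with finite connection times $T_1,\dots,T_\ell$ are placed in series. The path in $F$ between the two ends crosses every network, and its latest edge in network $i$ has time $T_i$. So every $i$ with $T_i>\max_{j<i}T_j$ contributes a record. We will build small networks whose connection times are predictable.

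\subsection{Lower Bound on the Dependence Depth}

In this subsection, times are uniform on $[0,1]$. We use the following result of \L uczak~\cite{Luczak}. If $\varepsilon\to0$ and $\varepsilon^3N\to\infty$, then with probability tending to $1$ the largest component of $G(N,(1+\varepsilon)/N)$ has $(2+o(1))\varepsilon N$ vertices.

Let $\ell$ be large, and set
\[
\varepsilon=\frac1{5\ell},\qquad r=\lceil(5c+3)\log\ell\rceil,\qquad N=\lceil576\,r/\varepsilon^3\rceil .
\]
For $\tau\in[1/4,1/2]$, define a random network $R(\tau)$ with two terminals and $N$ inner vertices. Each pair of inner vertices is an edge with probability $1/(\tau N)$. Each pair of a terminal and an inner vertex is an edge with probability $12/(\varepsilon N)$. All choices are independent.

\begin{lemma}\label{lem:timer}
Let $T$ be the connection time of $r$ independent copies of $R(\tau)$ in parallel. Over the choice of both the edges and their times,
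\[
\Pr[T\le\tau(1-\varepsilon)]\le1/4\qquad\text{and}\qquad\Pr[T>\tau(1+\varepsilon)]\le2^{-r}.
\]
\end{lemma}

\begin{proof}
Consider one copy at time $t$. Inner pairs are present with probability $t/(\tau N)$ and terminal pairs with probability $12t/(\varepsilon N)$, all independently.

At $t=\tau(1-\varepsilon)$, the expected number of paths between the terminals is at most
\[
\sum_{k\ge1}N^k\Bigl(\frac{12}{\varepsilon N}\Bigr)^2\Bigl(\frac{1-\varepsilon}{N}\Bigr)^{k-1}
=\frac{144}{\varepsilon^3N}\le\frac1{4r}.
\]
A union bound over the copies gives the first inequality.

At $t=\tau(1+\varepsilon)\ge1/4$, the inner vertices form $G(N,(1+\varepsilon)/N)$. For large $\ell$, this graph has a component with at least $\varepsilon N$ vertices with probability at least $3/4$. A terminal has no edge present to that component with probability at most $\exp(-12t)\le\exp(-3)$. So each copy is connected with probability at least $3/4-2\exp(-3)>1/2$. The copies are independent, which gives the second inequality.
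\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:lower}]
Place $\ell$ independent networks from Lemma~\ref{lem:timer} in series, with $\tau_i=(1+i/\ell)/4$ for $i=1,\dots,\ell$. The resulting graph is simple. The intervals $[\tau_i(1-\varepsilon),\tau_i(1+\varepsilon)]$ are disjoint and increasing, since $\varepsilon(\tau_i+\tau_{i+1})\le1/(5\ell)<1/(4\ell)$.

Call network $i$ \emph{early} if $T_i\le\tau_i(1-\varepsilon)$, and \emph{late} if $T_i>\tau_i(1+\varepsilon)$. If no network is late, then every network that is not early contributes a record. By Lemma~\ref{lem:timer} and Hoeffding's inequality, $F$ therefore has a path with at least $\ell/2$ records, except with probability
\[
\eta\le\ell\,2^{-r}+\exp(-\ell/8)\le\ell^{-5c-1}.
\]

Each copy of $R(\tau_i)$ has at most $2N+24/\varepsilon\le3N$ edges in expectation. Apply Markov's inequality to the number of edges and to the failure probability given the graph. It yields a fixed graph with
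\[
m\le9\ell rN=O(\ell^4\log^2\ell)
\]
whose failure probability, over the times alone, is at most $3\eta\le m^{-c}$. Delete its isolated vertices.

We have $m\ge\ell/2$ and $\ell=\Omega(m^{1/4}/\sqrt{\log m})$. Lemma~\ref{lem:records} now gives the bound for all linking strategies at once.
\end{proof}

\subsection{Lower Bound on the Number of Rounds}

We return to exponential times and build explicit series-parallel timers. Start with a single edge between the terminals. Repeat $d$ times: replace every edge by two parallel paths of length two. Finally, replace every edge by $x$ parallel paths of length two. Call the result $\Gamma(d,x)$.

\begin{lemma}\label{lem:sp}
For every fixed $c'$ and all large $\ell$, there is $d$ with the following properties. The networks $\Gamma_i=\Gamma(d,2\ell+1-i)$, $1\le i\le\ell$, have $O(\ell^{5.43})$ edges in total. With probability at least $1-\ell^{-c'}$, their connection times satisfy $T_1<\dots<T_\ell$.
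\end{lemma}

\begin{proof}
A network of $x$ parallel paths of length two is connected by time $t$ with probability $q=1-\exp(-xu)$, where
\[
u=u(t)=-\ln\bigl(1-(1-\exp(-t))^2\bigr).
\]
The function $u$ is an increasing bijection of $(0,\infty)$. The network $\Gamma(d,x)$ is connected by time $t$ with probability $\psi^{d}(q)$, the $d$-fold iterate of $\psi(q)=1-(1-q^2)^2$.

The map $\psi$ is increasing on $[0,1]$, and its fixed points there are $0$, $1$ and $\varphi=(\sqrt5-1)/2$. It satisfies $\psi(q)<q$ on $(0,\varphi)$ and $\psi(q)>q$ on $(\varphi,1)$. Moreover,
\[
\psi'(\varphi)=4\varphi^2>3/2,\qquad\psi(q)\le2q^2,\qquad1-\psi(q)\le4(1-q)^2 .
\]
Suppose $|q-\varphi|=\Omega(1/\ell)$. After $\log_{3/2}\ell$ iterations, the distance from $\varphi$ is $\Omega(1)$. After $O(1)$ more, the value is within $1/8$ of $0$ or $1$, according to the sign of $q-\varphi$. After $\log\log\ell+O(1)$ more, it is within $\ell^{-c'-2}$ of that endpoint. Take $d$ to be the total number of iterations. Since $\log_{3/2}4<3.42$, we have $4^d=O(\ell^{3.42}\log^2\ell)$.

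Define $u^*$ by $1-\exp(-u^*)=\varphi$, and let $\ell<x\le2\ell$. At $u=u^*/(x+\frac12)$ we have $q\le\varphi-\Omega(1/\ell)$. At $u=u^*/(x-\frac12)$ we have $q\ge\varphi+\Omega(1/\ell)$. So, except with probability $2\ell^{-c'-2}$, the connection time $T$ of $\Gamma(d,x)$ satisfies
\[
\frac{u^*}{x+\frac12}<u(T)\le\frac{u^*}{x-\frac12}.
\]
These intervals are disjoint, and they increase as $x$ decreases. A union bound gives the claimed order. Each network has $2x\cdot4^d$ edges, which gives the size bound.
\end{proof}

In particular, take any graph with $\ell$ edges in a prescribed order, and replace edge $i$ by $\Gamma_i$. A random order on the new graph then merges the original vertices exactly as the prescribed order does, w.h.p.

\begin{proof}[Proof of the second part of Theorem~\ref{thm:lower}]
Place $\Gamma_1,\dots,\Gamma_\ell$ in series. W.h.p.\ the path in $F$ between the two ends has at least $\ell=\Omega(m^{0.184})$ records. Apply Lemma~\ref{lem:records} with $h=O(\log m)$.
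\end{proof}

We now turn to the spanning forest algorithm of~\cite{BFGS}. In each round, every remaining edge finds its two roots. It is discarded if they are equal, and otherwise it reserves the root with the larger index. Each reserved root is then linked along the earliest edge that reserved it, to the other root of that edge.

\begin{proof}[Proof of Theorem~\ref{thm:reserve}]
Start with a star $H^0$ with center $z$ and leaves $v_1,\dots,v_\ell$, and replace the edge $zv_i$ by $\Gamma_i$. Let $H^j$ be the graph after $j$ of the $d+1$ replacement steps, so that $G=H^{d+1}$. The graph $G$ is simple and planar. Vertices created in step $j$ have \emph{level} $j$, and those of $H^0$ have level $0$. Number the vertices by increasing level, with $v_\ell<\dots<v_1<z$ within level $0$.

We claim that after $d+1-j$ rounds the following hold.
\begin{itemize}
\item The roots are the vertices of $H^j$.
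\item The edges between distinct components are partitioned into nonempty \emph{bundles}, one for each edge $g$ of $H^j$. The bundle of $g$ joins the components of the endpoints of $g$.
\item The earliest time in the bundle of $g$ is the connection time of the network that replaces $g$ in $G$.
\end{itemize}
This is clear for $j=d+1$. Suppose it holds for some $j\ge1$.

Every edge of $H^j$ has exactly one endpoint of level $j$, and that endpoint has the larger index. So exactly the roots of level $j$ are reserved. Such a root $y$ has two bundles, and it is linked along the earliest edge in their union. That bundle becomes internal. The other bundle now joins the components of the two neighbors of $y$. Its earliest time is the larger of the two connection times, which is the connection time of their series composition.

For each edge of $H^{j-1}$, unite the surviving bundles of the parallel paths that replaced it. The earliest time in the union is the connection time of their parallel composition. This proves the claim for $j-1$.

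After $d+1$ rounds, the roots are $z,v_1,\dots,v_\ell$, and the bundle of $zv_i$ has earliest time $T_i$. By Lemma~\ref{lem:sp}, w.h.p.\ $T_1<\dots<T_\ell$. In the next round only $z$ is reserved, and it is linked to $v_1$. In the round after that only $v_1$ is reserved, and it is linked to $v_2$. Continuing in this way takes $\ell=\Omega(m^{0.18})$ rounds.
\end{proof}

\section{Discussion}

\paragraph{Overview}
In random order, competition for the same root forms only polylogarithmic chains. Reading earlier links can form polynomial chains, so Union-Find lacks the shallow iteration dependence graph that greedy independent set and incremental Delaunay triangulation have. The long chains need cycles in the input. If $G$ is a forest, the times on each path are independent and identically distributed, so w.h.p.\ every path has $O(\log m)$ records. Lemma~\ref{lem:chain} then gives $D=O(\log^2m)$ for the standard strategies.

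\paragraph{Future Work}
We have not determined the exponent of the worst-case dependence depth, which lies between $1/4$ and $1/3$. Sharper thresholds for two-terminal networks would raise the lower bound. We also do not know whether the race depth is always $O(\log m)$. Finally, our upper bounds count conflicts on links only. Conflicts among compaction writes would need a separate analysis.

\end{document}
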